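\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\vb}{\overline{v}}
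\newcommand{\MT}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mx}[1]{[#1]_4}
\allowdisplaybreaks

\begin{document}

\title[Non-isothermal turbulent pressure: a short proof]{A short proof of global well-posedness for the stochastic primitive equations with non-isothermal turbulent pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic primitive equations, global well-posedness, transport noise, turbulent pressure, energy estimates}
\subjclass[2020]{Primary 35Q86; Secondary 35R60, 60H15, 76U60}

\begin{abstract}
Agresti, Hieber, Hussein and Saal proved that the primitive equations with transport noise and non-isothermal turbulent pressure are globally well-posed in $H^1$. The core of their proof is a system of nine coupled energy inequalities. We replace it by two inequalities, used one after the other. The new ingredient is a scalar equation for the baroclinic kinetic energy density plus a large multiple of the vertical mean of the squared temperature. The argument also improves the tail bound for the $H^1$-energy from triple to double logarithmic, and it allows the coefficients of the pressure balances to depend on the vertical variable.
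\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the global well-posedness theorem of Agresti, Hieber, Hussein and Saal \cite{AHHS25} for the primitive equations with \emph{non-isothermal turbulent pressure}. In this model of ocean dynamics, the hydrostatic balance between pressure and temperature is imposed on the noise as well as on the drift. On $\Dom=\Tor^2\times(-h,0)$ the equations read
\begin{subequations}\label{eq:intro}
\begin{align}
\dd v-\Delta v\,\dd t&=\big[-\nabla_\h P-(u\cdot\nabla)v+F_v\big]\dd t
+\sum_{n\ge1}\big[(\phi_n\cdot\nabla)v-\nabla_\h P_n+G_{v,n}\big]\dd\beta^n,\\
\dd\theta-\Delta\theta\,\dd t&=\big[-(u\cdot\nabla)\theta+F_\theta\big]\dd t
+\sum_{n\ge1}\big[(\psi_n\cdot\nabla)\theta+G_{\theta,n}\big]\dd\beta^n,\\
\label{eq:balance}
\partial_3P+\kappa\theta&=0,\qquad \partial_3P_n+\sigma_n\theta=0,\qquad \dv u=0.
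\end{align}
\end{subequations}
The velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$. The other unknowns are the temperature $\theta$, the pressure $P$ and the turbulent pressures $P_n$. The $\beta^n$ are independent standard Brownian motions. For a fixed $\alpha\in\R$ the boundary conditions are
\begin{equation}\label{eq:bc}
\partial_3v=0,\ \ w=0\ \text{ at }x_3\in\{-h,0\},\qquad
\partial_3\theta=0\ \text{ at }x_3=-h,\qquad
\partial_3\theta+\alpha\theta=0\ \text{ at }x_3=0.
\end{equation}
We first state a special case of our results. The general statements are Theorems \ref{t:global} and \ref{t:cont}, and the spaces $H\subset H^1$ and $V\subset H^2$ are defined in \eqref{eq:spaces}.

\begin{theorem}[Simplified version]\label{t:intro}
Let $\kappa\in\R$ and $(\sigma_n)\in\ell^2$ be constant, let $F_v$ be the Coriolis force, and let $F_\theta$, $G_v$, $G_\theta$ vanish. Let $\phi,\psi$ be progressively measurable and bounded in $H^{1,3+\delta}(\Dom;\ell^2)$ for some $\delta>0$, with horizontal components independent of $x_3$. Suppose that $\sum_n|\phi_n\cdot\xi|^2$ and $\sum_n|\psi_n\cdot\xi|^2$ are at most $\nu|\xi|^2$ for some $\nu<2$ and all $\xi\in\R^3$. Then for every $\mathscr F_0$-measurable $U_0$ with values in $H$:
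\begin{enumerate}[{\rm(1)}]
\item Problem \eqref{eq:intro}--\eqref{eq:bc} has a unique global solution $U=(v,\theta)$ with $U(0)=U_0$ and paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$.
\item For $T<\infty$ and $R>e^e$,
\[
\P\Big(\sup_{t\le T}\|U\|_{H^1}^2+\int_0^T\|U\|_{H^2}^2\,\dd t\ge R\Big)\le C_T\,\frac{1+\E\|U_0\|_{H^1}^2}{\log\log R}.
\]
\item The solution depends continuously on $U_0$, in probability.
\end{enumerate}
\end{theorem}

In \cite{AHHS25} the bound in (2) has fourth moments of the data in the numerator and $\log\log\log R$ in the denominator.

\subsection{The main difficulty and the new idea}
Write $\ov g$ for the vertical mean of a function $g$, and $\wt g=g-\ov g$. Integrating the second balance in \eqref{eq:balance} puts the noise $S_n=\nabla_\h\int_{-h}^{x_3}\sigma_n\theta\,\dd\zeta$ into the velocity equation. As in the deterministic theory, one wants to bound the baroclinic mode $\vt$ in $L^4$. The It\^o correction then contains the term
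\begin{equation}\label{eq:bad}
\int_\Dom|\vt|^2|\wt S|^2\lesssim\int_\Dom|\vt|^2\,\big(\ov{\theta^2}+\ov{|\nabla\theta|^2}\big),
\end{equation}
which is not controlled by the $L^2$- or $L^4$-estimates for $\theta$. In \cite[Section 6]{AHHS25} it is reached through products of the functions $\vt$, $\theta$ and $\int_{-h}^{x_3}\theta\,\dd\zeta$. Each product creates further terms. The outcome is a system of nine inequalities, which closes after they are added with suitable weights.

Our observation is that the right-hand side of \eqref{eq:bad} should be kept in averaged form. The function $\ov{|\nabla\theta|^2}$ is exactly the dissipation in the equation for $\ov{\theta^2}$, and the vertical velocity drops out of that equation. We therefore consider
\[
f=|\vt|^2+K\,\ov{\theta^2}.
\]
This function solves a scalar parabolic equation in which, for large $K$, the dissipation absorbs the contribution of $S$. The ordinary $L^2$-estimates for $f$ and $\theta^2$ then bound $(\vt,\theta)$ in $L^4$. No higher-order estimate enters this step, so the rest of the proof needs no coupling of inequalities.

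\subsection{Comments on the literature}
Global strong solutions of the deterministic equations are due to Cao and Titi \cite{CT07} and Kobelkov \cite{Kob07}. From \cite{CT07} we take the splitting $v=\vb+\vt$ and the order of the estimates: first an $L^p$-norm of $\vt$, then vertical derivatives, then the $H^1$-norm. Anisotropic inequalities such as \eqref{eq:cubic} also go back to that paper. The choice $p=4$ comes from Hieber and Kashiwabara \cite{HK16}. Kashiwabara \cite{Kas26} recently obtained single exponential deterministic bounds when $\partial_3v_0\in L^3$. There, as in our Lemma \ref{l:vertical}, the vertical derivative costs no further exponential.

Multiplicative noise was treated in \cite{DGTZ12}, small transport noise in \cite{BS21}, and transport noise under the parabolicity condition in \cite{AHHS24}; see \cite{AT25} for large deviations. Agresti \cite{Agr23} treated rough transport noise and showed that one can do without a strong estimate for the barotropic mode $\vb$. We do without it as well. The papers \cite{AHHS24,Agr23} concern the case $\sigma_n=0$. For $\sigma_n\neq0$ we know of no proof other than the one in \cite{AHHS25}. To that paper we owe the use of the triangular structure of the linear part, the $L^4$-estimate for $\theta$, and the idea that mixed quartic functionals of velocity and temperature are needed.

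\subsection{Strategy and overview}
The a priori bound consists of four inequalities of Gronwall type, each using only the preceding ones. They control $U$ in $L^2$, $(\vt,\theta)$ in $L^4$, $\partial_3U$ in $L^2$, and $U$ in $H^1$. Apart from Sobolev inequalities and standard stochastic calculus, we quote only an abstract local existence theorem from \cite{AV24}. No result of \cite{AHHS25} is used. We work with It\^o noise throughout and do not discuss the variants of \cite{AHHS25} with variable viscosity or Stratonovich noise.
\begin{itemize}
\item Section \ref{s:results}: Assumptions and main results.
\item Section \ref{s:proofs}: Reduction of the main results to the energy estimates of Proposition \ref{p:energy}.
\item Section \ref{s:basic}: The $L^2$-estimate.
\item Section \ref{s:main}: The $L^4$-estimate for $(\vt,\theta)$.
\item Section \ref{s:conclusion}: The two remaining estimates and the proof of Proposition \ref{p:energy}.
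\end{itemize}

\subsection{Notation}
We write $x=(x_\h,x_3)$, and $\nabla_\h,\dv_\h$ act on $x_\h\in\Tor^2$. Functions on $\Tor^2$ are regarded as $x_3$-independent functions on $\Dom$. An integral without a domain is over $\Dom$, and $\|\cdot\|$ is the norm of $L^2(\Dom)$. A sequence $g=(g_n)$ is treated as an $\ell^2$-valued function, so that $|g|^2=\sum_n|g_n|^2$. We set
\[
\ov g=\frac1h\int_{-h}^0g\,\dd x_3,\qquad \wt g=g-\ov g,\qquad
g^\sharp=\operatorname*{ess\,sup}_{-h<x_3<0}|g|,\qquad \mx{g}=\|g\|_{L^2(-h,0;L^4(\Tor^2))}.
\]
The constants $C,c>0$ and those implicit in $\lesssim$ depend only on $\Dom$, $\alpha$ and the numbers $M,\delta,\nu$ of Assumption \ref{a:main}. Further dependence is shown by a subscript. We fix a filtered probability space $(\Omega,\mathscr A,(\mathscr F_t)_{t\geq0},\P)$ carrying the $\beta^n$. The letter $\MT$ denotes a continuous local martingale starting at $0$, which may change from line to line. An inequality $\dd X\le Y\dd t+\dd\MT$ means that $X$ is an It\^o process with drift at most $Y$.

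\section{Global well-posedness}\label{s:results}

\subsection{The hydrostatic Helmholtz projection and the general system}
For $g\in L^2(\Dom;\R^2)$ let $\q g$ be the orthogonal projection of $\ov g$ onto the gradient fields of $\Tor^2$, and let $\p=I-\q$. Then $\p$ is the orthogonal projection onto $\mathbb L^2=\{v\in L^2(\Dom;\R^2):\dv_\h\vb=0\}$. It commutes with $\partial_1,\partial_2$, and $\q g$ is independent of $x_3$. Hence
\begin{equation}\label{eq:P}
\wt{\p g}=\wt g,\qquad\partial_3\p g=\partial_3g,\qquad\|\nabla\p g\|\le\|\nabla g\|.
\end{equation}
The spaces for $U=(v,\theta)$ are
\begin{equation}\label{eq:spaces}
V_0=\mathbb L^2\times L^2,\qquad H=V_0\cap H^1,\qquad V=\{U\in V_0\cap H^2: v,\theta\text{ satisfy \eqref{eq:bc}}\}.
\end{equation}
For $U\in H$ we put $w=-\int_{-h}^{x_3}\dv_\h v\,\dd\zeta$ and $u=(v,w)$. Then $\dv u=0$, and $w$ vanishes at $x_3\in\{-h,0\}$.

We study the general system of \cite[Section 3]{AHHS25}, with the pressures eliminated:
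\begin{equation}\label{eq:sys}
\begin{aligned}
\dd v-\Delta v\,\dd t&=\p\big[-(u\cdot\nabla)v+\nabla_\h q+\Gamma+F_v\big]\dd t
+\sum_{n\ge1}\p\big[(\phi_n\cdot\nabla)v+S_n+G_{v,n}\big]\dd\beta^n,\\
\dd\theta-\Delta\theta\,\dd t&=\big[-(u\cdot\nabla)\theta+F_\theta\big]\dd t
+\sum_{n\ge1}\big[(\psi_n\cdot\nabla)\theta+G_{\theta,n}\big]\dd\beta^n,\qquad U(0)=U_0.
\end{aligned}
\end{equation}
Here
\begin{gather*}
q=\int_{-h}^{x_3}(\kappa\theta+\pi\cdot\nabla\theta)\,\dd\zeta,\qquad
S_n=\nabla_\h\int_{-h}^{x_3}\sigma_n\theta\,\dd\zeta,\\
\Gamma^k=\sum_{n\ge1}\sum_{j=1}^2\gamma_n^{j,k}\big(\q[(\phi_n\cdot\nabla)v+S_n+G_{v,n}]\big)^j\qquad(k=1,2).
\end{gather*}
The map $F=(F_v,F_\theta)$ is evaluated at $(t,\omega,x,U,\nabla U)$, and $G=(G_{v,n},G_{\theta,n})_n$ at $(t,\omega,x,U)$. We abbreviate these values by $F(U)$ and $G(U)$. System \eqref{eq:intro} is the case $\pi=0$, $\gamma=0$.

\subsection{Assumptions and definitions}

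\begin{assumption}\label{a:main}
All coefficients are progressively measurable in $(t,\omega)$ and Borel in the other variables, jointly. There are $M,\delta>0$ and $\nu\in(0,2)$ such that, a.s.\ for all $t$:
\begin{enumerate}[{\rm(1)}]
\item $\sum_n|\phi_n\cdot\xi|^2\le\nu|\xi|^2$ and $\sum_n|\psi_n\cdot\xi|^2\le\nu|\xi|^2$ on $\Dom$ for all $\xi\in\R^3$.
\item The norms of $\phi,\psi$ in $H^{1,3+\delta}(\Dom;\ell^2)$ and of $\gamma$ in $L^{3+\delta}(\Dom;\ell^2)$ are at most $M$.
\item The norms of $\kappa,\pi$ in $L^\infty(\Tor^2;L^2(-h,0))$ and of $\nabla_\h\kappa,\nabla_\h\pi$ in $L^{2+\delta}(\Tor^2;L^2(-h,0))$ are at most $M$.
\item The norms of $\sigma$ in $L^\infty(\Dom;\ell^2)$ and of $\nabla_\h\sigma,\nabla_\h^2\sigma$ in $L^{2+\delta}(\Tor^2;L^2(-h,0;\ell^2))$ are at most $M$.
\item For a.e.\ $x$ and all $y,y'\in\R^3$, $z,z'\in\R^9$,
\begin{align*}
|F(x,y,z)-F(x,y',z')|&\le M(|y-y'|+|z-z'|),\\
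|G(x,y)-G(x,y')|+|\nabla_xG(x,y)-\nabla_xG(x,y')|&\le M|y-y'|.
\end{align*}
\end{enumerate}
Moreover, $\Xi=\|F(\cdot,0,0)\|+\|G(\cdot,0)\|_{H^1}$ belongs to $L^2(0,T)$ a.s.\ for every $T<\infty$.
\end{assumption}

\begin{assumption}\label{a:x3}
For $j,k\in\{1,2\}$ and $n\ge1$, the functions $\phi_n^j$, $\psi_n^j$ and $\gamma_n^{j,k}$ do not depend on $x_3$.
\end{assumption}

\begin{definition}
Let $\tau$ be a bounded stopping time. A \emph{solution on $[0,\tau]$} is a progressively measurable process with paths in $C([0,\tau];H)\cap L^2(0,\tau;V)$ that satisfies the integral form of \eqref{eq:sys} in $V_0$. A \emph{local solution} is a solution on $[0,\tau_k]$ for each member of an increasing sequence $(\tau_k)$ of bounded stopping times. It is \emph{global} if $\tau_k\to\infty$ a.s. A global solution is \emph{unique} if every local solution with the same initial value is a restriction of it.
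\end{definition}

These are the $L^2$-strong solutions of \cite[Definition 3.3]{AHHS25}. Continuity in $H$ is not required there, but it is automatic by Lemma \ref{l:ito}.

\subsection{Main results}
We set
\[
\En_\tau(U)=\sup_{t\le\tau}\|U\|_{H^1}^2+\int_0^\tau\|U\|_{H^2}^2\,\dd t,\qquad
D=1+\|U_0\|_{H^1}^2+\int_0^T\Xi^2\,\dd t.
\]

\begin{theorem}[Global existence and energy estimates]\label{t:global}
Under Assumptions \ref{a:main} and \ref{a:x3}, problem \eqref{eq:sys} has a unique global solution $U$ for every $U_0\in L^0_{\mathscr F_0}(\Omega;H)$. For $\tau=T<\infty$ and $R>e^e$ it satisfies
\begin{align}
\label{eq:L2est}
\E\sup_{t\le\tau}\|U\|^2+\E\int_0^\tau\|U\|_{H^1}^2\,\dd t&\le C_T\Big(\E\|U_0\|^2+\E\int_0^T\Xi^2\,\dd t\Big),\\
\label{eq:tail}
\P\big(\En_\tau(U)\ge R\big)&\le C_T\,\E\Big[1\wedge\frac{D}{\log\log R}\Big].
\end{align}
\end{theorem}

\begin{theorem}[Continuous dependence on the data]\label{t:cont}
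Suppose in addition that $G$ is continuously differentiable in $y$. If $\mathscr F_0$-measurable data $U_0^m$ converge to $U_0$ in probability in $H$, then the solutions $U^m$ converge to $U$ in probability in $C([0,T];H)\cap L^2(0,T;V)$ for every $T<\infty$.
\end{theorem}

\begin{remark}[Comparison with \cite{AHHS25}]
Our assumptions follow from \cite[Assumptions 3.1 and 3.5]{AHHS25}, where $\sigma_n$, $\pi^1$ and $\pi^2$ must also be independent of $x_3$. Since $\E D\lesssim1+\E\|U_0\|_{H^1}^4+\E\int_0^T\Xi^2\dd t$, Theorem \ref{t:global} contains \cite[Theorem 3.6]{AHHS25}. Theorem \ref{t:cont} corresponds to \cite[Theorem 3.7]{AHHS25}; its hypothesis on $G$ is explained in the next remark. Theorem \ref{t:intro} is a special case of the two theorems.
\end{remark}

\begin{remark}[The hypothesis on $\nabla_yG$]
The last condition in \cite[Assumption 3.1(7)]{AHHS25} bounds $|\nabla_yG(y)-\nabla_yG(y')|$ by a constant. A multiple of $|y-y'|$ appears to be intended, since the proof of Proposition 4.3 there uses a local Lipschitz estimate for $G$ with values in $H^1$. Theorem \ref{t:global} covers both readings, and Theorem \ref{t:cont} covers the Lipschitz one.

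Under the literal reading, continuous dependence can fail. Take $\Tor^2=(\R/2\pi\mathbb Z)^2$ and $\alpha=0$, and let all coefficients vanish except $G_{\theta,1}=g(v)$, where
\[
g(y)=\sum_{m\ge2}4^{-m}\sin(4^my_1)\,\eta\big(4^m(y_2-2^{-m})\big),\qquad\eta\in C_c^\infty(-1,1),\quad\eta(0)=1.
\]
The summands have disjoint supports and $|g|\lesssim y_2^2$, so $g$ is differentiable with bounded gradient. The fields $v_m=(e^{-t}\sin(x_2-2^{-m}t),2^{-m})$ solve the velocity equation and converge to a field on which $g$ vanishes. Take $\theta_m(0)=0$. If $\theta_m\to0$ in the sense of Theorem \ref{t:cont}, It\^o's formula for $\|\nabla\theta_m\|^2$ would give $\int_0^T\|\nabla[g(v_m)]\|^2\dd t\to0$. This is false, because $\partial_2[g(v_m)]=\cos(4^mv_m^1)\,\partial_2v_m^1$.
\end{remark}

\section{Proof of Theorems \ref{t:global} and \ref{t:cont}}\label{s:proofs}

From now on Assumptions \ref{a:main} and \ref{a:x3} are in force.

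\subsection{Auxiliary inequalities}
For $g$ with values in a Hilbert space and $\eps>0$,
\begin{gather}
\label{eq:sob}
\|g\|_{L^p}\lesssim\|g\|^{1-s}\|g\|_{H^1}^s\ \ \big(2\le p\le6,\ s=\tfrac32-\tfrac3p\big),\qquad
\mx g^2\lesssim\|g\|\|g\|_{H^1},\qquad\mx g\lesssim\|g\|_{H^{1/2}},\\
\label{eq:sharp}
\|g^\sharp\|^2\lesssim\|g\|^2+\|g\|\|\partial_3g\|,\\
\label{eq:mult}
\big\||m||g|\big\|\le\eps\|\nabla g\|+C_\eps\|g\|\quad\text{if }\|m\|_{L^{3+\delta}}\lesssim1,\\
\label{eq:cubic}
\big\|\ov{|g|^3}\big\|\lesssim\|g\|_{L^4}^2\|g\|_{H^1}.
\end{gather}
The inequalities \eqref{eq:sob} are the usual ones on $\Dom$ and on horizontal slices. Inequality \eqref{eq:sharp} comes from integrating $\partial_3|g|^2$, and it also controls traces. Inequality \eqref{eq:mult} follows from H\"older's inequality and \eqref{eq:sob} with some $p<6$. For \eqref{eq:cubic}, use Minkowski's inequality and integrate the Gagliardo--Nirenberg inequality $\|g\|_{L^6(\Tor^2)}^3\lesssim\|g\|_{L^4(\Tor^2)}^2\|g\|_{H^1(\Tor^2)}$ over $x_3$.

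Put $\mu=1-\nu/2>0$, so that $\nu<2-\mu$. By Assumption \ref{a:main}(1) and Young's inequality, $\phi$ and $\psi$ are bounded and
\begin{equation}\label{eq:par}
\sum_n|\phi_n\cdot\xi+e_n|^2\le(2-\mu)|\xi|^2+C|e|^2\qquad(\xi\in\R^3,\ e\in\ell^2),
\end{equation}
and likewise for $\psi$. Write $b(U,U')=(u\cdot\nabla)U'$ for the convection term.

\begin{lemma}\label{l:terms}
For $U,U',U''\in V$ and $g\in H^1$,
\begin{gather}
\label{eq:qS}
|q|^2+|S|^2\lesssim\ov{\theta^2}+\ov{|\nabla\theta|^2}\quad\text{a.e.\ on }\Dom,\\
\label{eq:qS2}
\|\nabla_\h q\|+\|S\|_{H^1}\lesssim\|\theta\|_{H^2},\qquad
\|\partial_3S\|\lesssim\|\theta\|_{H^1},\qquad
\|\partial_3q\|\lesssim\|\theta^\sharp\|+\|(\nabla\theta)^\sharp\|,\\
\label{eq:b1}
\|b(U,U')\|\lesssim(\mx v+\mx{\partial_3v})\mx{\nabla_\h U'}+\mx{\nabla_\h v}\mx{\partial_3U'},\\
\label{eq:b2}
\Big|\int b(U,U')\cdot U''\Big|\lesssim\|U\|_{H^1}\mx{\nabla U'}\mx{U''},\qquad\int(u\cdot\nabla g)\,g=0,\\
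\label{eq:FG}
\|F(U)\|+\|G(U)\|_{H^1}\lesssim\Xi+\|U\|_{H^1},\qquad\|G(U)\|\lesssim\Xi+\|U\|.
\end{gather}
\end{lemma}

\begin{proof}
By Sobolev embedding on $\Tor^2$, $\nabla_\h\sigma$ is bounded in $L^\infty(\Tor^2;L^2(-h,0;\ell^2))$. The Cauchy--Schwarz inequality in $x_3$ gives \eqref{eq:qS}. The last two bounds in \eqref{eq:qS2} follow from $\partial_3S=\sigma\nabla_\h\theta+\theta\nabla_\h\sigma$, $\partial_3q=\kappa\theta+\pi\cdot\nabla\theta$ and \eqref{eq:sharp}. For the first bound, differentiate under the integral and use Cauchy--Schwarz in $x_3$ again. The terms containing $\nabla_\h\kappa$, $\nabla_\h\pi$ or $\nabla_\h^2\sigma$ are handled by H\"older's inequality and the embedding $H^1(\Dom)\hookrightarrow L^r(\Tor^2;L^2(-h,0))$, where $\frac1r=\frac12-\frac1{2+\delta}$.

For $p\in\{2,4\}$, the norms of $v$ and $w$ in $L^\infty(-h,0;L^p(\Tor^2))$ are controlled by those of $(v,\partial_3v)$ and $\nabla_\h v$, respectively, in $L^2(-h,0;L^p(\Tor^2))$. H\"older's inequality on slices now gives \eqref{eq:b1} and the first part of \eqref{eq:b2}. The second part holds because $u$ is solenoidal and tangential.

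Finally, $G^0=G-G(\cdot,0)$ satisfies $|G^0(x,y)-G^0(x',y')|\le M|y||x-x'|+M|y-y'|$. Difference quotients give $\|G^0(U)\|_{H^1}\lesssim\|U\|_{H^1}$. The rest of \eqref{eq:FG} is immediate.
\end{proof}

\subsection{The linear part}
For $U\in V$ and given functions $\sF\in L^2$, $\sG\in H^1(\Dom;\ell^2)$, put
\begin{align*}
\cA(U,\sF,\sG)&=\Delta U+\big(\p[\nabla_\h q+\Gamma+\sF_v],\,\sF_\theta\big),\\
\cB_n(U,\sG)&=\big(\p[(\phi_n\cdot\nabla)v+S_n+\sG_{v,n}],\,(\psi_n\cdot\nabla)\theta+\sG_{\theta,n}\big),
\end{align*}
where $\Gamma$ is formed with $\sG$. These maps are jointly linear, and \eqref{eq:sys} reads
\[
\dd U=\cA\big(U,F(U)-b(U,U),G(U)\big)\dd t+\sum_n\cB_n\big(U,G(U)\big)\dd\beta^n.
\]
By \eqref{eq:mult}, \eqref{eq:qS} and \eqref{eq:qS2},
\begin{equation}\label{eq:ABbound}
\|\cA\|\lesssim\|U\|_{H^2}+\|\sF\|+\|\sG\|_{H^1},\qquad
\|\cB\|_{H^j}\lesssim\|U\|_{H^{j+1}}+\|\sG\|_{H^j}\quad(j=0,1).
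\end{equation}

For a weight $k\ge1$ let $(U,U')_0=\int v\cdot v'+k\int\theta\theta'$, with norm $\tn\cdot_0$. The Neumann Laplacian commutes with $\p$. Hence, for a large $\lambda_0$ independent of $k$, the operator $\A=\lambda_0-\Delta$ with domain $V$ is self-adjoint and positive definite on $V_0$, with compact resolvent and form domain $H$. We equip $H$ with the equivalent norm
\[
\tn U_1^2=\tn{\A^{1/2}U}_0^2=\lambda_0\tn U_0^2+\|\nabla v\|^2+k\big(\|\nabla\theta\|^2+\alpha\|\theta(\cdot,0)\|_{L^2(\Tor^2)}^2\big).
\]
Then $V\subset H\subset V_0$ is a Gelfand triple with pairing $(U',\A U)_0$.

\begin{lemma}[Coercivity]\label{l:coer}
There is $k\ge1$ such that, for $j=0,1$,
\[
2\big(\cA(U,\sF,\sG),\A^jU\big)_0+\tn{\cB(U,\sG)}_j^2+c\|U\|_{H^{j+1}}^2
\le C\big(\|U\|_{H^j}^2+\|\sG\|_{H^j}^2\big)+2(\sF,\A^jU)_0.
\]
\end{lemma}

\begin{proof}
We may take $\sF=0$. Let $o$ denote any term that is bounded, for every $\eps>0$, by $\eps\|U\|_{H^{j+1}}^2+C_{\eps,k}(\|U\|_{H^j}^2+\|\sG\|_{H^j}^2)$. Integration by parts gives
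\[
\|\Delta v\|^2=\|\nabla^2v\|^2,\qquad\|\Delta\theta\|^2=\|\nabla^2\theta\|^2+2\alpha\|\nabla_\h\theta(\cdot,0)\|_{L^2(\Tor^2)}^2.
\]
All boundary terms that occur are $o$ by \eqref{eq:sharp}. For $j=1$, the terms in which a derivative falls on $\phi$ or $\psi$ are $o$ by \eqref{eq:mult}. So by \eqref{eq:P} and \eqref{eq:par}, the temperature component of $2(\cA,\A^jU)_0+\tn\cB_j^2$ is at most $-k\mu\|\theta\|_{H^{j+1}}^2+o$, and the velocity component is at most
\[
-\mu\|v\|_{H^{j+1}}^2+C\|S\|_{H^j}^2+2\int(\nabla_\h q+\Gamma)\cdot(\lambda_0-\Delta)^jv+o.
\]
The $\Gamma$-term is $o$: apply \eqref{eq:mult} to $|\gamma||v|$ if $j=0$, and to $\Gamma$ itself if $j=1$. By \eqref{eq:qS} and \eqref{eq:qS2}, and an integration by parts if $j=0$, the terms with $S$ and $q$ are at most $\frac\mu2\|v\|_{H^{j+1}}^2+C_0\|\theta\|_{H^{j+1}}^2$. The constant $C_0$ is independent of $k$. Choose $k=1+C_0/\mu$, and then $\eps$ small.
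\end{proof}

\subsection{Stochastic tools}

\begin{lemma}[It\^o formula]\label{l:ito}
Let $\tau$ be a bounded stopping time, $U(0)\in H$, and $\dd U=a\,\dd t+\sum_ng_n\dd\beta^n$ on $[0,\tau]$. Suppose that $U$, $a$, $g$ are progressively measurable and a.s.\ square integrable in time with values in $V$, $V_0$, $\ell^2(H)$, respectively. Then $U$ has continuous paths in $H$.

Let $\Phi$ be a continuous polynomial on $H$ such that $\Phi'$ maps $V$ into $V_0^*$ and is Lipschitz from $V$ to $V_0^*$ on $H$-bounded sets. Then
\[
\dd\Phi(U)=\Big(\Phi'(U)a+\tfrac12\sum_n\Phi''(U)(g_n,g_n)\Big)\dd t+\sum_n\Phi'(U)g_n\,\dd\beta^n.
\]
\end{lemma}

\begin{proof}
After localization, the first assertion is \cite[Theorem 4.2.5]{LR15}. Let $\Pi_m$ project onto the first $m$ eigenfunctions of $\A$, and apply the finite-dimensional It\^o formula to $\Phi(\Pi_mU)$. Almost surely, $\Pi_mU\to U$ in $C([0,\tau];H)\cap L^2(0,\tau;V)$, $\Pi_ma\to a$ in $L^2(0,\tau;V_0)$, and $\Pi_mg\to g$ in $L^2(0,\tau;\ell^2(H))$. Hence every term converges in probability.
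\end{proof}

The lemma applies to $\tn U_0^2$ and $\tn U_1^2$. Since $H^1\hookrightarrow L^6$, it also applies to the quartic functionals of Section \ref{s:main}. The next lemma is a form of Lenglart's inequality \cite{Len77}; compare \cite[Lemma A.1]{AV24}.

\begin{lemma}[Gronwall inequality]\label{l:gron}
Let $X,Y,\Lambda,J\ge0$, where $Y,\Lambda,J$ are progressively measurable with integrable paths, and suppose that $\dd X+Y\dd t\le(\Lambda X+J)\dd t+\dd\MT$ on $[0,\tau]$. Put $A_t=X_0+\int_0^tJ\,\dd s$. Then, for $a,\lambda>0$,
\[
\P\Big(\sup_{t\le\tau}\Big[X_t+\int_0^tY\dd s\Big]>\lambda e^a\Big)\le\P\Big(\int_0^\tau\Lambda\,\dd s>a\Big)+2\,\E\Big[1\wedge\frac{A_\tau}\lambda\Big].
\]
\end{lemma}

\begin{proof}
The process $\hat X_t=\exp(-\int_0^t\Lambda\,\dd s)(X_t+\int_0^tY\dd s)$ satisfies $0\le\hat X\le A+\MT$. Let $\tau'$ be the first time at which $\hat X$ or $A$ exceeds $\lambda$, truncated at $\tau$. On $\{A_0\le\lambda\}$ we have $A_{\tau'}\le A_\tau\wedge\lambda$. Localization and Fatou's lemma give $\E[\mathbf 1_{\{A_0\le\lambda\}}\hat X_{\tau'}]\le\E[A_\tau\wedge\lambda]$. Therefore $\P(\sup\hat X>\lambda)\le\P(A_\tau>\lambda)+\lambda^{-1}\E[A_\tau\wedge\lambda]$, and the claim follows.
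\end{proof}

In particular, if along a sequence $\int_0^\tau\Lambda\,\dd s$ is bounded in probability and $A_\tau\to0$ in probability, then $\sup X+\int_0^\tau Y\dd s\to0$ in probability.

Local solutions come from the semilinear case of \cite[Theorem 3.3]{AV24}, with exponents $\rho=1$ and $\beta=3/4$ in the notation of that paper.

\begin{theorem}[Agresti--Veraar]\label{t:AV}
Let $V\subset H\subset V_0$ be a Gelfand triple of Hilbert spaces with pairing $\langle\cdot,\cdot\rangle$, and let $V_{3/4}=[V_0,V]_{3/4}$. Let $A:V\to V_0$ and $B:V\to\ell^2(H)$ be progressively measurable, uniformly bounded linear operators with
$2\langle AU,U\rangle+\|BU\|_{\ell^2(H)}^2\le-c\|U\|_V^2+C\|U\|_H^2$.
Let $\Psi=(\Psi_1,\Psi_2):V\to V_0\times\ell^2(H)$ be progressively measurable, with $\Psi(0)$ a.s.\ locally square integrable in time and
\[
\|\Psi(U)-\Psi(U')\|_{V_0\times\ell^2(H)}\le C\big(1+\|U\|_{V_{3/4}}+\|U'\|_{V_{3/4}}\big)\|U-U'\|_{V_{3/4}}.
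\]
Then for each $U_0\in L^0_{\mathscr F_0}(\Omega;H)$ the equation $\dd U=(AU+\Psi_1(U))\dd t+\sum_n(BU+\Psi_2(U))_n\dd\beta^n$ has a maximal local solution, defined on some $[0,\tau)$. Almost surely on $\{\tau<\infty\}$, one has $\sup_{t<\tau}\|U\|_H^2+\int_0^\tau\|U\|_V^2\,\dd t=\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:global}}
The following proposition is proved in Sections \ref{s:basic}--\ref{s:conclusion}.

\begin{proposition}[Energy estimates]\label{p:energy}
Let $\tau\le T$ be a stopping time. Every solution on $[0,\tau]$ satisfies \eqref{eq:L2est} and \eqref{eq:tail}, with $C_T$ depending only on $T,\Dom,\alpha,M,\delta,\nu$.
\end{proposition}

The right-hand side of \eqref{eq:tail} tends to $0$ as $R\to\infty$, because $D<\infty$ a.s. Given the proposition, it remains to prove existence and uniqueness.

\emph{Step 1: Existence when $\nabla_yG$ is uniformly Lipschitz in $y$.}
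We apply Theorem \ref{t:AV} with $AU=\cA(U,0,0)$, $BU=\cB(U,0)$ and
\[
\Psi(U)=\big(\cA(0,F(U)-b(U,U),G(U)),\ \cB(0,G(U))\big).
\]
The conditions on $A,B$ hold by \eqref{eq:ABbound} and Lemma \ref{l:coer}. We have $V_{3/4}\hookrightarrow H^{3/2}$. By \eqref{eq:sob} and \eqref{eq:b1}, $\|b(U,U')\|\lesssim\|U\|_{H^{3/2}}\|U'\|_{H^{3/2}}$. By the chain rule,
\[
\|F(U)-F(U')\|+\|G(U)-G(U')\|_{H^1}\le C_G\big(\|U-U'\|_{H^1}+\|U-U'\|_{L^6}\|\nabla U'\|_{L^3}\big).
\]
Together with \eqref{eq:ABbound}, this verifies the condition on $\Psi$. Let $\tau_k\uparrow\tau$ localize the maximal solution. By \eqref{eq:tail}, the increasing sequence $\En_{\tau_k\wedge T}(U)$ is a.s.\ bounded for each $T$. Hence $\tau=\infty$ a.s.

\emph{Step 2: Stability in $L^2$ and uniqueness.}
Let $U,U'$ be solutions on $[0,\tau]$ with noise coefficients $G,G'$, where $|G-G'|\le\eta$. The difference $U_*=U-U'$ has drift $\cA(U_*,\sF,\sG)$ and diffusion $\cB(U_*,\sG)$, where
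\begin{equation}\label{eq:diff}
\sF=F(U)-F(U')-b(U,U_*)-b(U_*,U'),\qquad\sG=G(U)-G'(U').
\end{equation}
Put $\Lambda(U)=1+\|U\|_{H^1}^2\|U\|_{H^2}^2$. We have $\|\sG\|\lesssim\|U_*\|+\eta$, and \eqref{eq:b2} and \eqref{eq:sob} give
\[
|(\sF,U_*)_0|\lesssim\|U_*\|_{H^1}\|U_*\|+\Lambda(U')^{1/4}\|U_*\|^{1/2}\|U_*\|_{H^1}^{3/2}.
\]
By Lemma \ref{l:coer} with $j=0$ and Young's inequality,
\begin{equation}\label{eq:stab}
\dd\tn{U_*}_0^2+c\|U_*\|_{H^1}^2\dd t\le C\big(\Lambda(U')\tn{U_*}_0^2+\eta^2\big)\dd t+\dd\MT.
\end{equation}
Note that $\int_0^\tau\Lambda(U')\dd t\le\tau+\En_\tau(U')^2$. For $\eta=0$ and $U_*(0)=0$, Lemma \ref{l:gron} gives $U_*=0$. This proves uniqueness.

\emph{Step 3: Existence in general.}
Let $G^m$ be the mollification of $G$ in $y$ at scale $1/m$. It satisfies Assumption \ref{a:main}(5) with the same $M$ and with $\Xi^m\le\Xi+C$. Moreover, $|G^m-G|\le M/m$ and $\nabla_yG^m$ is Lipschitz in $y$. Step 1 gives global solutions $U^m$, and $\En_T(U^m)$ is bounded in probability by \eqref{eq:tail}. By \eqref{eq:stab} and Lemma \ref{l:gron}, $(U^m)$ is Cauchy in probability in $C([0,T];V_0)\cap L^2(0,T;H)$. A subsequence converges a.s.\ for every $T$ to a limit $U$. Lower semicontinuity and Fatou's lemma give $\En_T(U)<\infty$ a.s.

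Test the equations with an element of $V\subset L^\infty$. The convection terms converge in $L^1((0,T)\times\Dom)$. After an integration by parts in the terms with $\Delta$ and $q$, all other terms of the drift and the diffusion converge in $L^2(0,T)$. So $U$ satisfies the tested equation. Since $\En_T(U)<\infty$, its drift and diffusion have the integrability required in Lemma \ref{l:ito}, by \eqref{eq:b1}, \eqref{eq:FG} and \eqref{eq:ABbound}. Hence $U$ is a global solution. \qed

\subsection{Proof of Theorem \ref{t:cont}}
Put $U_*=U^m-U$. By \eqref{eq:stab} and Lemma \ref{l:gron}, $U_*\to0$ in probability in $L^2(0,T;H)$. The chain rule gives
\[
|\nabla[G(U^m)-G(U)]|\le C(|U_*|+|\nabla U_*|)+|\nabla_yG(U^m)-\nabla_yG(U)|\,|\nabla U|.
\]
Since $\nabla_yG$ is bounded and continuous in $y$, dominated convergence along subsequences shows that $G(U^m)\to G(U)$ in probability in $L^2(0,T;H^1)$.

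By \eqref{eq:b1} and \eqref{eq:sob}, the convection terms in \eqref{eq:diff} have squared $L^2$-norm at most $C(\Lambda(U^m)+\Lambda(U))^{1/2}\|U_*\|_{H^1}\|U_*\|_{H^2}$. Lemma \ref{l:coer} with $j=1$ therefore yields
\[
\dd\tn{U_*}_1^2+c\|U_*\|_{H^2}^2\dd t\le C\Big[\big(\Lambda(U^m)+\Lambda(U)\big)\tn{U_*}_1^2+\|G(U^m)-G(U)\|_{H^1}^2\Big]\dd t+\dd\MT.
\]
The data are bounded in probability, so $\int_0^T\Lambda(U^m)\dd t$ is bounded in probability by \eqref{eq:tail}. Lemma \ref{l:gron} completes the proof. \qed

\section{The basic estimate}\label{s:basic}

For the rest of the paper, $U$ is a solution on $[0,\tau]$ with $\tau\le T$. We write $F,G$ for $F(U),G(U)$, and we set
\[
N=1+\Xi^2+\|U\|_{H^1}^2,\qquad\text{so that}\qquad\|F\|^2+\|G\|_{H^1}^2\lesssim N.
\]

\begin{lemma}\label{l:basic}
Estimate \eqref{eq:L2est} holds, and
\begin{equation}\label{eq:L2}
\dd\tn U_0^2+c\|U\|_{H^1}^2\dd t\le C\big(\tn U_0^2+\Xi^2\big)\dd t+\dd\MT.
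\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:b2}, $(b(U,U),U)_0=0$. Thus \eqref{eq:L2} follows from Lemma \ref{l:coer} with $j=0$ and from \eqref{eq:FG}. Stopping, taking expectations and applying the classical Gronwall lemma gives the bound for $\E\int_0^\tau\|U\|_{H^1}^2\dd t$ in \eqref{eq:L2est}. By \eqref{eq:ABbound}, $\dd\langle\MT\rangle\lesssim\|U\|^2(\|U\|_{H^1}^2+\Xi^2)\dd t$. The Burkholder--Davis--Gundy inequality then gives, for the stopped processes,
\[
\E\sup|\MT|\le\tfrac12\E\sup\tn U_0^2+C\,\E\int_0^\tau\big(\|U\|_{H^1}^2+\Xi^2\big)\dd t.
\]
Inserting this into \eqref{eq:L2} and removing the stopping proves \eqref{eq:L2est}.
\end{proof}

\section{The main intermediate estimate}\label{s:main}

\begin{lemma}[$L^4$-estimate]\label{l:main}
There are constants $K,L\ge1$ such that, with
\[
f=|\vt|^2+K\ov{\theta^2},\qquad X=1+\|f\|^2+L\|\theta^2\|^2,
\]
we have $\dd X\le CNX\,\dd t+\dd\MT$.
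\end{lemma}

We write $W=(\vt,\theta)$, so that $X$ is comparable to $1+\|W\|_{L^4}^4$. The dissipation that will absorb the error terms is
\[
Y=\big\||\vt||\nabla\vt|\big\|^2+\|\theta\nabla\theta\|^2.
\]
Until $K$ has been chosen, constants are independent of $K$ unless it appears as a subscript. All integrations by parts are performed at times when $U\in V$. At such times $f\in H^2$, and $\partial_3f=0$ on the boundary.

\subsection{The equation for $f$}
Since $\dv u=0$, $\dv_\h\vb=0$ and $w$ vanishes on the boundary,
\begin{equation}\label{eq:mean}
\ov{u\cdot\nabla g}=\dv_\h\ov{vg}=\vb\cdot\nabla_\h\ov g+\dv_\h\ov{\vt g}.
\end{equation}
Subtract from the velocity equation its vertical mean. The projection $\p$ disappears by \eqref{eq:P}, and $\Gamma$ disappears by Assumption \ref{a:x3}. By \eqref{eq:mean} and the $x_3$-independence of $\phi^1,\phi^2$, we obtain
\[
\dd\vt=\Big[\Delta\vt-(u\cdot\nabla)\vt-(\vt\cdot\nabla_\h)\vb+\dv_\h\ov{\vt\otimes\vt}+\nabla_\h\wt q+\wt F_v\Big]\dd t+\sum_ng_n^v\,\dd\beta^n,
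\]
where
\[
g_n^v=(\phi_n\cdot\nabla)\vt+e_n,\qquad e_n=\wt S_n+\wt G_{v,n}-\ov{\phi_n^3\partial_3\vt}.
\]
Put $g_n^\theta=\psi_n\cdot\nabla\theta+G_{\theta,n}$. Averaging the equation for $\theta^2$ and using \eqref{eq:mean} and \eqref{eq:bc} gives
\begin{align*}
\dd\ov{\theta^2}=\Big[&\Delta\ov{\theta^2}-u\cdot\nabla\ov{\theta^2}+\ov{|g^\theta|^2}-2\ov{|\nabla\theta|^2}\\
&+\vt\cdot\nabla_\h\ov{\theta^2}-\dv_\h\ov{\vt\theta^2}+2\ov{\theta F_\theta}-\tfrac{2\alpha}h\theta(\cdot,0)^2\Big]\dd t+2\sum_n\ov{\theta g_n^\theta}\,\dd\beta^n.
\end{align*}
Consequently,
\begin{equation}\label{eq:f}
\begin{aligned}
\dd f=\Big[&\Delta f-u\cdot\nabla f+\big(|g^v|^2-2|\nabla\vt|^2\big)+K\big(\ov{|g^\theta|^2}-2\ov{|\nabla\theta|^2}\big)\\
&+2\vt\cdot\nabla_\h\wt q+\mathcal R\Big]\dd t+\sum_n(\phi_n\cdot\nabla f+\rho_n)\,\dd\beta^n,
\end{aligned}
\end{equation}
with
\begin{align*}
\mathcal R&=2\vt\cdot\Big(\dv_\h\ov{\vt\otimes\vt}-(\vt\cdot\nabla_\h)\vb+\wt F_v\Big)
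+K\Big(\vt\cdot\nabla_\h\ov{\theta^2}-\dv_\h\ov{\vt\theta^2}+2\ov{\theta F_\theta}-\tfrac{2\alpha}h\theta(\cdot,0)^2\Big),\\
\rho_n&=2\vt\cdot e_n+K\Big(2\ov{\theta g_n^\theta}-\phi_n\cdot\nabla\ov{\theta^2}\Big).
\end{align*}
We use \eqref{eq:f} only to compute the drift $I$ of $\|f\|^2$. By Lemma \ref{l:ito}, applied to the quartic polynomial $U\mapsto\|f\|^2$, this drift equals $2\int f\cdot(\text{drift in \eqref{eq:f}})+\|\phi\cdot\nabla f+\rho\|^2$.

\subsection{The top-order terms and the choice of $K$ and $L$}
The transport term $u\cdot\nabla f$ does not contribute to $I$, by \eqref{eq:b2}. Apply \eqref{eq:par} to $\phi\cdot\nabla f+\rho$, to $g^v$ and to $g^\theta$. Since $f\ge0$,
\begin{align*}
I\le{}&-\mu\|\nabla f\|^2-2\mu\int f|\nabla\vt|^2-2\mu K\int f\,\ov{|\nabla\theta|^2}\\
&+C\Big(\|\rho\|^2+\int f|e|^2+K\int f\,\ov{|G_\theta|^2}\Big)+4\int f\,\vt\cdot\nabla_\h\wt q+2\int f\mathcal R.
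\end{align*}
Using $|\vt|^2\le f$ and the boundedness of $\phi,\psi$, we have
\begin{align*}
\|\rho\|^2&\lesssim\int f|e|^2+K^2\big(\|\theta\nabla\theta\|^2+\|\theta G_\theta\|^2\big),\\
4\int f\,\vt\cdot\nabla_\h\wt q&=-4\int\wt q\,\big(\vt\cdot\nabla_\h f+f\dv_\h\vt\big)
\le\mu\|\nabla f\|^2+\mu\int f|\nabla\vt|^2+C\int f\,\wt q^{\,2}.
\end{align*}
By \eqref{eq:qS}, $\wt q^{\,2}+|\wt S|^2\lesssim\ov{\theta^2}+\ov{|\nabla\theta|^2}$ pointwise. Therefore
\begin{equation}\label{eq:key}
I\le-\mu\int f|\nabla\vt|^2+(C_0-2\mu K)\int f\,\ov{|\nabla\theta|^2}+C_K\|\theta\nabla\theta\|^2+I_{\rm low},
\end{equation}
where $C_0$ \emph{does not depend on $K$} and
\[
I_{\rm low}=2\int f\mathcal R+C_K\int f\Big(\ov{\theta^2}+|\wt G_v|^2+\ov{|G_\theta|^2}+\big|\ov{\phi^3\partial_3\vt}\big|^2\Big)+C_K\|\theta G_\theta\|^2.
\]
We fix $K=1+C_0/(2\mu)$. The second term in \eqref{eq:key} is then nonpositive, which disposes of \eqref{eq:bad}.

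The drift of $\|\theta^2\|^2$ is
\begin{align*}
I'&=-12\|\theta\nabla\theta\|^2+6\|\theta g^\theta\|^2-4\alpha\int_{\Tor^2}\theta(\cdot,0)^4\,\dd x_\h+4\int\theta^3F_\theta
\le-6\mu\|\theta\nabla\theta\|^2+I'_{\rm low},
\end{align*}
by \eqref{eq:b2} and \eqref{eq:par}, where $I'_{\rm low}=C(\|\theta G_\theta\|^2+\|(\theta^2)^\sharp\|^2+\int|\theta|^3|F_\theta|)$. We fix $L=1+C_K/(6\mu)$. The drift of $X$ then satisfies
\begin{equation}\label{eq:top}
I+LI'\le-\mu Y+I_{\rm low}+LI'_{\rm low}.
\end{equation}

\subsection{The lower-order terms and the proof of Lemma \ref{l:main}}
By \eqref{eq:top}, it suffices to bound each term of $I_{\rm low}$ and $I'_{\rm low}$ by $\eps Y+C_\eps NX$ for every $\eps>0$. By Young's inequality, a bound by a multiple of $NX$ or of $(NX)^{1/2}(X+Y)^{1/2}$ is enough. We use $N,X\ge1$ and
\begin{equation}\label{eq:XY}
\|g\|^2\lesssim X,\qquad\|\nabla g\|^2\lesssim Y\qquad\text{for }g\in\{f,\ \theta^2,\ |W|^2,\ \vt\otimes\vt\}.
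\end{equation}

\emph{The averaged convection terms.} These are
\[
\int f\,\vt\cdot\dv_\h\ov{\vt\otimes\vt},\qquad\int f\,\vt\cdot\nabla_\h\ov{\theta^2},\qquad
-\int f\dv_\h\ov{\vt\theta^2}=\int\nabla_\h f\cdot\ov{\vt\theta^2}.
\]
In the first two, the last factor is independent of $x_3$, so $f\vt$ may be replaced by $\ov{f\vt}$. H\"older's inequality in $x_3$ gives $|\ov{f\vt}|+|\ov{\vt\theta^2}|\lesssim\ov{|W|^3}$. By \eqref{eq:XY} and \eqref{eq:cubic}, all three terms are bounded by a multiple of
\[
Y^{1/2}\big\|\ov{|W|^3}\big\|\lesssim Y^{1/2}\|W\|_{L^4}^2\|W\|_{H^1}\lesssim(NXY)^{1/2}.
\]

\emph{The stretching term.} Since $\vb$ is independent of $x_3$, \eqref{eq:sob} gives
\[
\int f|\vt|^2|\nabla_\h\vb|\lesssim\|\nabla_\h\vb\|\,\mx f^2\lesssim N^{1/2}X^{1/2}(X+Y)^{1/2}.
\]

\emph{The terms with $F$ and $G$.} By H\"older's inequality and \eqref{eq:sob}, the terms with $F$ are bounded by a multiple of
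\[
\|F\|\,\|W\|_{L^6}^3\lesssim N^{1/2}\big\||W|^2\big\|_{L^3}^{3/2}\lesssim N^{1/2}X^{3/8}(X+Y)^{3/8}.
\]
The terms with $G$ are bounded by a multiple of $X^{1/2}\|G\|_{L^4}^2\lesssim NX$. Also $\int f\,\ov{\theta^2}\lesssim X$.

\emph{The boundary terms.} By \eqref{eq:sharp},
\[
\int f\,\theta(\cdot,0)^2+\|(\theta^2)^\sharp\|^2\lesssim X^{1/2}(X+Y)^{1/2}.
\]

\emph{The vertical transport noise.} Integrating by parts in $x_3$ and using $|\vt|^2\le f$, we get
$|\ov{\phi^3\partial_3\vt}|^2\lesssim f^\sharp+\ov{|\partial_3\phi^3|^2}\;\ov f$. Hence, by \eqref{eq:sharp} and \eqref{eq:mult},
\[
\int f\,\big|\ov{\phi^3\partial_3\vt}\big|^2\lesssim\|f\|\|f^\sharp\|+\big\||\partial_3\phi^3|\,\ov f\big\|^2\le\eps Y+C_\eps X.
\]
This covers all the terms and proves Lemma \ref{l:main}. \qed

\section{Proof of Proposition \ref{p:energy}}\label{s:conclusion}

\subsection{The vertical derivative}
To absorb the Robin condition, put $\chi(x_3)=\alpha(x_3+h)/h$ and
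\[
Z=(Z_v,Z_\theta)=\cD U=(\partial_3v,\ \partial_3\theta+\chi\theta).
\]
For $U\in V$, the function $Z$ vanishes on the boundary, so $Z\in H^1_0(\Dom)$.

\begin{lemma}\label{l:vertical}
With $X$ as in Lemma \ref{l:main},
\[
\dd\|Z\|^2+c\|\nabla Z\|^2\dd t\le CN\big(\|Z\|^2+X^2\big)\dd t+\dd\MT.
\]
\end{lemma}

\begin{proof}
Let $a$ and $g$ be the drift and diffusion of $U$. Since $\cD:L^2\to H^{-1}$ is bounded and $Z\in H^1_0$, Lemma \ref{l:ito} applies to $\|\cD U\|^2$. Its drift is $2\langle\cD a,Z\rangle+\|\cD g\|^2$, with the duality between $H^{-1}$ and $H^1_0$. By \eqref{eq:P} and Assumption \ref{a:x3}, neither $\p$ nor $\Gamma$ contributes, and
\begin{align*}
\cD a&=\Delta Z-(u\cdot\nabla)Z-(\partial_3v\cdot\nabla_\h)U+(\dv_\h v)\partial_3U
+\big(\nabla_\h\partial_3q,\ \chi'(w\theta-2\partial_3\theta)\big)+\cD F,\\
\cD g_n&=\big((\phi_n\cdot\nabla)Z_v,\ (\psi_n\cdot\nabla)Z_\theta\big)
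+\big(\partial_3\phi_n^3\,\partial_3v+\partial_3S_n,\ \partial_3\psi_n^3\,\partial_3\theta-\chi'\psi_n^3\theta\big)+\cD G_n.
\end{align*}
Put $y^2=N+\|\nabla Z\|^2$. Both $Z$ and $\partial_3U$ have $L^2$-norm $\lesssim N^{1/2}$ and $H^1$-norm $\lesssim y$. By \eqref{eq:sob}, they have $L^4$-norm $\lesssim N^{1/8}y^{3/4}$.

We begin with the linear terms. By \eqref{eq:par}, \eqref{eq:mult} and \eqref{eq:qS2},
\[
2\langle\Delta Z,Z\rangle+\|\cD g\|^2\le-\mu\|\nabla Z\|^2+\eps y^2+C_\eps N.
\]
By \eqref{eq:qS2} and \eqref{eq:sharp}, $\|\partial_3q\|\lesssim N^{1/4}y^{1/2}$. So the terms with $q$, $F$ and $\chi'\partial_3\theta$ contribute at most $CN^{1/4}y^{3/2}\le\eps y^2+C_\eps N$.

The term $(u\cdot\nabla)Z$ contributes nothing, by \eqref{eq:b2}. In the other nonlinear terms write $U=W+(\vb,0)$ and $\dv_\h v=\dv_\h\vt$. Horizontal integration by parts moves the derivatives off $W$ and $\vt$:
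\begin{align*}
\Big|\int\big[(\partial_3v\cdot\nabla_\h)W-(\dv_\h\vt)\partial_3U\big]\cdot Z\Big|
&\lesssim\int|W|\big(|\nabla_\h\partial_3U||Z|+|\partial_3U||\nabla_\h Z|\big)\\
&\lesssim\|W\|_{L^4}N^{1/8}y^{7/4}.
\end{align*}
The same bound holds for $\int w\theta Z_\theta$, because $\|w\|\lesssim y$. Finally,
\[
\Big|\int(\partial_3v\cdot\nabla_\h)\vb\cdot Z_v\Big|\lesssim\|\nabla_\h\vb\|\,\mx Z^2\lesssim N^{1/2}\|Z\|\,y.
\]
By Young's inequality, the nonlinear terms contribute at most $\eps y^2+C_\eps N(\|W\|_{L^4}^8+\|Z\|^2)$. Since $1+\|W\|_{L^4}^8\lesssim X^2$, choosing $\eps$ small proves the lemma.
\end{proof}

\subsection{The $H^1$-norm}
Put $\Lambda_1=(\|U\|^2+\|Z\|^2)(N+\|\nabla Z\|^2)$. By \eqref{eq:b1} and \eqref{eq:sob},
\[
\|b(U,U)\|^2\lesssim\big(\mx U^2+\mx Z^2\big)\mx{\nabla U}^2\lesssim\Lambda_1^{1/2}\|U\|_{H^1}\|U\|_{H^2}.
\]
Lemma \ref{l:coer} with $j=1$ and Young's inequality give
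\begin{equation}\label{eq:H1}
\dd\tn U_1^2+c\|U\|_{H^2}^2\dd t\le C\big(\Lambda_1\tn U_1^2+N\big)\dd t+\dd\MT.
\end{equation}

\subsection{Conclusion}
Estimate \eqref{eq:L2est} was proved in Lemma \ref{l:basic}, so only \eqref{eq:tail} remains. In this subsection constants may depend on $T$, and suprema and time integrals are over $[0,\tau]$.

Fix $r\ge1$ and put $p=\E[1\wedge D/r]$. We say that a bound holds \emph{typically} if it fails with probability at most $Cp$. Then typically $D\le r$. Since $D\ge1$, we also have $1/r\le p$. Lemma \ref{l:gron} with $\lambda=rm$ therefore gives the following rule, in the notation of that lemma: if typically $\int\Lambda\,\dd t\le a$ and $A_\tau\le m$, then typically $\sup X+\int Y\dd t\le2rme^a$.

We go through the four inequalities in order.
\begin{enumerate}[(1)]
\item In \eqref{eq:L2} the weight is constant and $A_\tau\lesssim D$. Lemma \ref{l:gron} with $\lambda=r$ shows that typically $\sup\|U\|^2+\int N\dd t\le Cr$.
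\item In Lemma \ref{l:main} the weight is $CN$ and $X_0\lesssim D^2$. By the rule, typically $\sup X\le e^{Cr}$.
\item In Lemma \ref{l:vertical} the weight is again $CN$, and typically $\|Z(0)\|^2+\int NX^2\dd t\le e^{Cr}$. By the rule, typically $\sup\|Z\|^2+\int\|\nabla Z\|^2\dd t\le e^{Cr}$.
\item By (1) and (3), typically $\int\Lambda_1\dd t\le e^{Cr}$. By \eqref{eq:H1} and the rule, typically $\En_\tau(U)<\exp(e^{C_1r})$, for some $C_1\ge1$.
\end{enumerate}
If $\log\log R\ge C_1$, we choose $r=C_1^{-1}\log\log R$ and obtain
\[
\P\big(\En_\tau(U)\ge R\big)\le Cp\le CC_1\,\E\Big[1\wedge\frac D{\log\log R}\Big].
\]
If $\log\log R<C_1$, the expectation on the right is at least $1/C_1$, and \eqref{eq:tail} is trivial. This proves Proposition \ref{p:energy}. \qed

\end{document}
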